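\documentclass[twocolumn,aps,prl,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wt}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Long-Lived Superradiant Phase beyond the Rotating-Wave Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulating the qubit frequency has been proposed as a way to reach the superradiant phase of the Dicke model without ultrastrong coupling. The proposal relies on the rotating-wave approximation, which cannot tell whether the phase survives heating by the drive. Here we prove that the transition occurs in the full driven model, with all sidebands, the $A^{2}$ term, unequal qubits and no photon cutoff, when the collective coupling $g$ is small compared with the modulation frequency $\nu$. We locate the critical point and show that the onset is continuous. On either side of it, the phase persists for a time of at least $N^{c\nu/g}/g$, where $N$ is the number of qubits and $c>0$. This time diverges with $N$ at fixed drive, whereas the standard prethermal bound $e^{c\nu/g}/g$ does not. For a small density $\epsilon$ of initial excitations, our bound becomes $\epsilon^{-c\nu/g}/g$.
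\end{abstract}
\maketitle

In the Dicke model~\cite{Dicke}, $N$ qubits share one cavity mode. Its ground state turns superradiant when the collective coupling becomes comparable to the qubit and cavity frequencies~\cite{HeppLieb,Emary}, unless the $A^{2}$ term prevents this~\cite{Rzazewski,Nataf}. Periodic driving offers another route. Bastidas \emph{et al.} found driven transitions by modulating the coupling~\cite{Bastidas}. Huang and Tian showed that modulating the qubit frequency produces, in the rotating-wave approximation (RWA), an anisotropic Dicke model~\cite{Baksic} that is superradiant at much smaller coupling~\cite{HuangTian}. Related schemes have recently been proposed for Landau polaritons~\cite{Wu} and magnons~\cite{Lin}.

These proposals obtain the phase from an approximate effective model. The discarded terms allow the drive to heat the system, and the existing theorems do not show that the phase outlasts this heating. The RWA error bounds for the Dicke model grow with $N$~\cite{Richter}. The Floquet--Magnus expansion has been justified for unbounded Hamiltonians such as the Rabi model~\cite{Burgarth}, but the transition also requires control of the limit $N\to\infty$. Prethermalization theorems~\cite{KMS,ADHH,Machado} have this control, but they assume bounded interactions and give a time that does not grow with $N$. Longer-lived order has been found in permutation-symmetric spin models~\cite{Russomanno}, and has been supported by analytical arguments and numerics for long-range chains~\cite{Lerose} and Floquet ground states~\cite{Mondal}.

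In this Letter, we prove that the transition proposed in Ref.~\cite{HuangTian} is a property of the full driven Hamiltonian. The qubits may all be different, so the problem does not reduce to one large spin. We obtain a sharp critical point, and we show that both phases survive for a power of $N$ whose exponent is proportional to the ratio of modulation frequency to coupling. No nonresonance condition on the quasiparticle frequencies is needed. Our method starts from the optimally truncated Floquet--Magnus series of Ref.~\cite{KMS}. The new step is to show that at low excitation density the series can be continued further, by a factor equal to the logarithm of the inverse density. Complete proofs are given in the Supplemental Material (SM) below.

\textbf{Model.} We write $\overline{X_i}=N^{-1}\sum_i X_i$ for an average over qubits and set $\hbar=1$. The Hamiltonian is
\begin{align}
H_{\rm lab}={}&\omega_c a^\dagger a+\sum_i[\omega_i+f(t)]n_i+u(t)S(a+a^\dagger)\nonumber\\
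&+D(t)(a+a^\dagger)^2+D'(t)S^2/g^2 . \label{eq:lab}
\end{align}
Here $n_i=\sigma_i^+\sigma_i^-$, $S=N^{-1/2}\sum_i g_i\sigma_i^x$, and $g^2=\overline{g_i^2}$. The real continuous functions $f,u,D,D'$ have period $T=2\pi/\nu$, and $f$ has zero mean. The last two terms are the $A^2$ term and the dipole self-energy. The model of Ref.~\cite{HuangTian} has identical qubits, $f=\xi\nu\cos\nu t$, $u=1$, constant $D$, and $D'=0$.

We work near a resonance,
\begin{equation}
\omega_c=q\nu/2+\Delta,\qquad \omega_i=p\nu/2+\Delta_i ,
\end{equation}
where $p$ and $q$ are positive integers with $p+q$ even. Let $\theta=\theta_0+q\nu t/2$ and $\varphi=\varphi_0+p\nu t/2+\int_0^t f$. We pass to the frame defined by $\exp(-i\theta a^\dagger a-i\varphi\sum_i n_i)$. This replaces $\omega_c$ by $\Delta$ and $\omega_i+f$ by $\Delta_i$. In the other terms, it replaces $a$ by $ae^{-i\theta}$ and $\sigma_i^+$ by $\sigma_i^+e^{i\varphi}$. The resulting Hamiltonian $H(t)$ has period $T$ and involves no approximation.

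The RWA would keep only the sideband amplitudes
\begin{equation}
\mu_{\rm r,cr}=\frac1T\int_0^T u\,e^{i(\varphi\mp\theta)}dt .
\end{equation}
We choose $\theta_0$ and $\varphi_0$ to make both nonnegative, which treats the electric and magnetic phases of Refs.~\cite{Baksic,HuangTian} together. For the sinusoidal drive, $\mu_{\rm r}=|J_{n_0}(\xi)|$ and $\mu_{\rm cr}=|J_{m_0}(\xi)|$, with $n_0=(q-p)/2$ and $m_0=-(p+q)/2$. With $\mu_\pm=|\mu_{\rm r}\pm\mu_{\rm cr}|$, the RWA critical detuning is
\begin{equation}
\Delta_0=\mu_+^2\,\overline{g_i^2/\Delta_i}.
\end{equation}

Fix any number $L\ge2$, and assume that
\begin{gather}
|g_i|\le Lg,\quad g/L\le\Delta_i\le Lg,\quad \Delta_0/L\le\Delta\le L\Delta_0,\nonumber\\
|u|\le L,\quad \mu_{\rm r},\mu_{\rm cr}\ge 1/L,\quad |D|,|D'|\le Lg^2/\nu . \label{eq:assume}
\end{gather}
The couplings can thus vary by factors of order one, and the qubit frequencies by amounts of order $g$. The $A^2$ strength $D=\chi g^2/\omega_0$ of Ref.~\cite{HuangTian} is covered for every $\chi$ by taking $L$ large enough. All results below hold for every $N$ once $g/\nu$ is smaller than a constant that depends only on $L$. The positive constants $C$ and $c$ also depend only on $L$.

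\textbf{Phase transition.} Consider a coherent cavity state of amplitude $\sqrt N\alpha$ and qubit states $|\beta_i\rangle=\sqrt{1-|\beta_i|^2}\,|0\rangle+\beta_i|1\rangle$. The mean-field energy per qubit, with all sidebands kept, is
\begin{equation}
h=\Delta|\alpha|^2+\overline{\Delta_i|\beta_i|^2}+uXY+DY^2+D'X^2/g^2 ,
\end{equation}
where $Y=2{\rm Re}(\alpha e^{-i\theta})$ and $X=2{\rm Re}\big(e^{i\varphi}\,\overline{g_i\beta_i^*\sqrt{1-|\beta_i|^2}}\big)$. The vector $z=(\alpha,\beta_1,\dots,\beta_N)$ obeys
\begin{equation}
i\dot\alpha=\partial h/\partial\alpha^*,\qquad i\dot\beta_i=N\,\partial h/\partial\beta_i^* . \label{eq:mf}
\end{equation}
We regard $z$ as a real vector with norm $\|z\|_2^2=|\alpha|^2+\overline{|\beta_i|^2}$. Linearize Eq.~(\ref{eq:mf}) about a $T$-periodic orbit, and write the evolution from $t$ to $t+T$ as $\exp[-iTZ(t)]$, using the principal logarithm. The symmetric real-linear operator $Z(t)$ is the Floquet Hamiltonian of small fluctuations.

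\emph{Result I. There is a critical detuning $\Delta_*=\Delta_0+O(g^2/\nu)$ with the following properties. For $\Delta>\Delta_*$, the normal orbit $z=0$ satisfies}
\begin{equation}
Z(t)\ge c\,|\Delta-\Delta_*| . \label{eq:pos}
\end{equation}
\emph{For $\Delta_*-cg\le\Delta<\Delta_*$, it is exponentially unstable. For $\Delta<\Delta_*$, there is a pair of $T$-periodic superradiant orbits $\pm z(t)$ that satisfy Eq.~(\ref{eq:pos}) and, at all times,}
\begin{equation}
c(\Delta_*-\Delta)\le g|\alpha(t)|^2\le C(\Delta_*-\Delta). \label{eq:onset}
\end{equation}

The discarded terms therefore shift the transition but do not round it, and the order parameter has exponent $1/2$. For the sinusoidal drive with $u=1$, constant $D$ and $D'=0$, the shift is
\begin{equation}
\Delta_*=\Delta_0-2D+\frac{g^2R_++\Delta_0^2R_-/\mu_+^2}{\nu}+O\!\left(\frac{g^3}{\nu^2}\right). \label{eq:shift}
\end{equation}
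Here $R_\pm=\sum_{k\ne0}[J_{n_0\pm k}(\xi)+\sigma J_{m_0+k}(\xi)]^2/k$, and $\sigma$ is the sign of $J_{n_0}(\xi)J_{m_0}(\xi)$. The term $-2D$ is the cavity shift included in Ref.~\cite{HuangTian}. The off-resonant sidebands contribute at the same order.

\textbf{Lifetime of the phases.} We now turn to the exact quantum evolution. Choose the normal orbit if $\Delta>\Delta_*$, and either superradiant orbit if $\Delta<\Delta_*$. Excitations above this orbit are counted by
\begin{equation}
\cN=(a-\sqrt N\alpha)^\dagger(a-\sqrt N\alpha)+\sum_i\big(1-|\beta_i\rangle\langle\beta_i|\big),
\end{equation}
with $\alpha$ and $\beta_i$ evaluated at time $t$. Let $\cP(t)$ be the probability that $\cN>M$ at time $t\ge0$.

\emph{Result II. Let $|\Delta-\Delta_*|\ge\delta g$ with $\delta>0$. There are constants $C_\delta,c_\delta>0$, depending only on $L$ and $\delta$, with the following property. For every pure or mixed initial state with $\langle\cN\rangle=\bar n$, and every $M$ with $1\le M\le c_\delta N$,}
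\begin{equation}
\cP(t)\le C_\delta\left\{\frac{\bar n+1}{M}+gt\left[\Big(\frac MN\Big)^{c\nu/g}+e^{-c_\delta M}\right]\right\}. \label{eq:main}
\end{equation}

The constant $c$ in the exponent does not depend on the distance from the critical point.

The bound has a simple interpretation. An excitation costs an energy of order $g$ in the rotating frame, so absorbing one drive quantum requires of order $\nu/g$ excitations. They are created by collective operators, each of which carries a factor $\sqrt{M/N}$. The same counting gives power-law stability times in the Birkhoff normal form for a few oscillators~\cite{Birkhoff}. Equation~(\ref{eq:main}) establishes it for $N$ distinct qubits and an unbounded mode, with constants independent of $N$ and $\nu$.

The proof constructs a periodic operator $K(t)$ whose total time derivative is very small on states with $\cN\le M$. Equation~(\ref{eq:pos}) makes $K$ comparable to $\cN$ on these states. Conservation of $K$ then confines the system to the region in which $K$ is conserved, which removes the need for a photon cutoff.

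\textbf{Observation of the phases.} The state with $\bar n=0$ is a product state. It is prepared from the bare vacuum by one cavity displacement and one rotation of each qubit. For any initial state with bounded $\bar n$, take $M=\sqrt N$ in Eq.~(\ref{eq:main}). At fixed $g/\nu$ and $\delta$, we obtain
\begin{equation}
\lim_{N\to\infty}\ \sup_{0\le gt\le N^{c\nu/4g}}\cP(t)=0 . \label{eq:limit}
\end{equation}
Throughout this interval, the normal phase contains at most $\sqrt N$ photons with probability tending to one. In the superradiant phase, projecting $a|\psi\rangle$ onto $\cN\le M$ gives
\begin{equation}
\langle a^\dagger a\rangle^{1/2}\ge|\alpha(t)|\sqrt{N(1-\cP)}-\sqrt{M+1},
\end{equation}
so the photon number is extensive. Parity also stays broken, because $a/\sqrt N$ differs from $\alpha(t)$ by at most $\sqrt{M/N}$ on states with $\cN\le M$.

The preparation need not be perfect. Thermal excitations or pulse errors give $\bar n=\epsilon N$. With $M=\sqrt\epsilon N$ and $N$ large, $\cP$ remains small for small $\epsilon$ up to $gt=\epsilon^{-c\nu/4g}$. The prethermal exponent $\nu/g$ is thus multiplied by $\ln(1/\epsilon)$.

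In the laboratory frame, the cavity field is $\sqrt N\alpha(t)e^{-i\theta(t)}$. For odd $q$ it changes sign after each period, so the superradiant phase is a discrete time crystal with the same lifetime bound. As an example, take $p=q=1$, $u=1$, $D'=0$ and a sinusoidal drive with $0<\xi<1/2$. The choice $D(t)=\overline{g_i^2/[\omega_i+f(t)]}$ satisfies both Eq.~(\ref{eq:assume}) and the Thomas--Reiche--Kuhn sum rule at every instant. The transition still occurs. This is consistent with the no-go theorem, which concerns equilibrium states of the laboratory Hamiltonian.

Our results are for a closed system. They exclude the critical point itself and the Goldstone lines $\mu_{\rm r}\mu_{\rm cr}=0$. We have not optimized the constants, so we do not certify a particular value of $g/\nu$, such as those used in Ref.~\cite{HuangTian}. We also give no upper bound on the lifetime.

\textbf{Conclusions.} We proved that the frequency-modulated Dicke model has a continuous superradiant transition at arbitrarily small $g/\nu$, without the RWA and in the presence of the $A^2$ term and qubit disorder. Both phases persist for a time that grows at least as a power of $N$, with an exponent proportional to $\nu/g$. For these states, heating by the drive sets no finite time limit as $N\to\infty$.

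\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplemental Material}

We set $g=1$ and take $T$ small in terms of $L$. All $O(\cdot)$ estimates are uniform in $N$. The notation $x\asymp y$ means $cy\le x\le Cy$.

\subsection*{A. Periodic orbits and proof of Result I}

Write Eq.~(\ref{eq:mf}) as $i\dot z=\cX(z,t)$, and restrict to bounded $\alpha$ and $|\beta_i|^2\le3/4$. Each component of $\cX$ is a smooth function of $\alpha$, of at most one $\beta_i$, and of the average $X$. Its derivatives of any fixed order in $(z,\Delta)$ are therefore bounded uniformly in $N$ in the norm $\|z\|_\infty=\max(|\alpha|,|\beta_i|)$.

The Jacobian $d\cX$ consists of bounded $2\times2$ diagonal blocks and a bounded number of rank-one terms built from vectors with bounded entries. Hence also $\|d\cX\|_2\le C$ and $\|d\cX(z)-d\cX(z')\|_2\le C\|z-z'\|_\infty$.

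\emph{Averaged problem.} Since $D,D'=O(T)$, the time average of $\cX$ equals $\cX_0+O(T)$, where $\cX_0$ is generated by
\begin{equation}
h_0=\Delta|\alpha|^2+\overline{\Delta_i|\beta_i|^2+2g_i\sqrt{1-|\beta_i|^2}\,{\rm Re}[\beta_i^*(\mu_{\rm r}\alpha+\mu_{\rm cr}\alpha^*)]} .
\end{equation}
At fixed $\alpha=x+iy$, the minimum over $\beta_i$ is the ground state of a two-level system with gap at least $\Delta_i$. It has $|\beta_i|^2<1/2$ and Hessian at least $c$. The minimum value is
\begin{equation}
\mathcal E(x,y)=\Delta(x^2+y^2)+\tfrac12\,\overline{\Delta_i-\sqrt{\Delta_i^2+4g_i^2(\mu_+^2x^2+\mu_-^2y^2)}} .
\end{equation}
On $y=0$ we have $\partial_y\mathcal E=0$ and
\begin{equation}
\tfrac12\partial_x\mathcal E=x[\Delta-\Gamma(x^2)],\qquad
\tfrac12\partial_y^2\mathcal E=\Delta-\frac{\mu_-^2}{\mu_+^2}\Gamma(x^2),\qquad
\Gamma(v)=\overline{\frac{\mu_+^2g_i^2}{\sqrt{\Delta_i^2+4\mu_+^2g_i^2v}}} .
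\end{equation}
Note that $\Gamma(0)=\Delta_0\asymp1$, that $\Gamma(v)\le\mu_+/(2\sqrt v)$, and that $-\Gamma'\asymp1$ for bounded $v$.

Define $v_1\le C$ by $\Gamma(v_1)=\Delta_0/2L$. Put $\vartheta=(1+\mu_-^2/\mu_+^2)/2$, so that $1/2\le\vartheta\le1-c$. Let $\mathcal D$ be the set of $(x,\Delta)$ with $x^2\le v_1$ and $\Delta\ge\vartheta\,\Gamma(x^2)$, for $\Delta$ in the range (\ref{eq:assume}). Then $\partial_y^2\mathcal E\ge c$ on a fixed neighborhood of $\mathcal D$.

Split $z=(x,\zeta)$ with $\zeta=(y,\beta_1,\dots,\beta_N)$. Let $\zeta_0(x)$ consist of $y=0$ and the minimizing $\beta_i$. At this point, the $\zeta\zeta$ block of $d\cX_0$ consists of positive $2\times2$ blocks bordered by one row and one column, with Schur complement $\partial_y^2\mathcal E/2$. It is therefore positive, and its inverse is bounded by $C$ in both norms.

\emph{Exact orbits.} Let $\Phi$ be the flow of Eq.~(\ref{eq:mf}) from time $0$ to $T$, and put $G(z)=i[\Phi(z)-z]/T$. Periodic orbits are the zeros of $G$, and $G$ is odd in $z$. During one period, the flow and its derivatives differ from those of the identity by $O(T)$. Hence $G=\cX_0+O(T)$ with four derivatives in the sup norm, and $\|dG-d\cX_0\|_2=O(T)$.

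The implicit function theorem solves the $\zeta$ components of $G=0$ on a fixed neighborhood of $\mathcal D$. The solution is $\zeta(x,\Delta)=\zeta_0(x)+O(T)$, with the same estimate for four derivatives. It is odd in $x$ by local uniqueness. The remaining component is then odd in $x$ as well, and has the form
\begin{equation}
G_x=xF(x^2,\Delta),\qquad F(v,\Delta)=\Delta-\Gamma(v)+r(v,\Delta).
\end{equation}
Here $r$ and its first derivatives are $O(T)$. Near $x=0$ this follows from Taylor's formula for an odd function, and elsewhere from division by $x$. Thus $\partial_\Delta F\asymp1$ and $\partial_vF\asymp1$.

Define $\Delta_*=\Delta_0+O(T)$ as the unique root of $F(0,\Delta)=0$. For $\Delta<\Delta_*$, the function $F$ is positive at $v_1$. It is negative at the smallest $v$ allowed in $\mathcal D$, where either $v=0$ or $\Delta=\vartheta\Gamma(v)$. There is consequently a unique root $v(\Delta)>0$. Since $dv/d\Delta=-\partial_\Delta F/\partial_vF$, it satisfies $v\asymp\Delta_*-\Delta$.

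This gives the two orbits $x=\pm\sqrt v$. Oddness implies $\|z(0)\|_\infty=O(|x|)$ and $y=O(T|x|)$. It follows that $\alpha(t)=x[1+O(T)]$ at all times, which proves Eq.~(\ref{eq:onset}).

\emph{Positivity.} The Magnus series of the linearized equation converges for small $T$. It gives a symmetric $Z=d\cX_0+O(T)$. At a periodic orbit,
\begin{equation}
dG=i(e^{-iTZ(0)}-1)/T=Z(0)[1+O(T)].
\end{equation}
The Schur complement of the $\zeta\zeta$ block of $dG$ is $\partial_x(xF)$. This equals $F(0,\Delta)$ on the normal orbit and $2v\,\partial_vF$ on the superradiant orbits. In both cases its modulus is $\asymp|\Delta-\Delta_*|$. Therefore $\|Z(0)^{-1}\|_2\le C/|\Delta-\Delta_*|$.

No eigenvalue of $Z(0)$ can then change sign along a branch unless $\Delta$ crosses $\Delta_*$. At the far ends of the two branches, $\Delta=L\Delta_0$ and $\Delta=\Delta_0/L$, the same Schur complement shows that $d\cX_0\ge c$ at the minimum of $h_0$. Hence $Z(0)>0$ there, and Eq.~(\ref{eq:pos}) follows at $t=0$. For other times, $Z(t)$ is congruent to $Z(0)$ through the symplectic linearized flow, which is $1+O(T)$ within one period.

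At $z=0$ and $\Delta=\vartheta\Delta_0$, the operator $d\cX_0$ has exactly one negative eigenvalue, and no eigenvalue of modulus less than $c$. By continuity, $Z$ has exactly one negative eigenvalue for $\vartheta\Delta_0\le\Delta<\Delta_*$. The real operator $-iZ$ acts in an even number of dimensions and has negative determinant. It therefore has a positive real eigenvalue, so the normal orbit is unstable. This proves Result I.

\subsection*{B. Shift of the critical point}

At $\Delta_*$, the equations linearized about $z=0$ have a nonzero periodic solution. For the sinusoidal drive, take $\theta_0=\varphi_0=0$ and put $w=\overline{g_i\beta_i}$. These equations read
\begin{equation}
i\dot\beta_i=\Delta_i\beta_i+g_i\big[e^{i(\varphi-\theta)}\alpha+e^{i(\varphi+\theta)}\alpha^*\big],\qquad
i\dot\alpha=\Delta\alpha+e^{-i(\varphi-\theta)}w+e^{i(\varphi+\theta)}w^*+2D(\alpha+e^{2i\theta}\alpha^*).
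\end{equation}
The Fourier coefficients of $e^{i(\varphi-\theta)}$ and $e^{i(\varphi+\theta)}$ at frequency $k\nu$ are $J_{n_0+k}$ and $J_{m_0+k}$. Because they are real, we may take the Fourier coefficients of the solution to be all real ($\sigma=1$) or all imaginary ($\sigma=-1$).

Normalize the solution to have sup norm one. Up to functions of size $O(T^2)$, its oscillating parts are
\begin{equation}
\alpha_k=-\frac{J_{n_0-k}+\sigma J_{m_0+k}}{k\nu}\,w_0,\qquad
w_k=-\frac{J_{n_0+k}+\sigma J_{m_0+k}}{k\nu}\,\alpha_0 .
\end{equation}
Insert these into the time-averaged equations, and write $\lambda=J_{n_0}+\sigma J_{m_0}$. Up to $O(T^2)$, we obtain
\begin{equation}
(\Delta+2D-R_+/\nu)\alpha_0+\lambda w_0=0,\qquad
\lambda\alpha_0+(\mu_+^2/\Delta_0-R_-/\nu)w_0=0 .
\end{equation}
Since $\Delta_*=\Delta_0+O(T)$, the sign $\sigma$ must be the one for which $\lambda^2=\mu_+^2$. Setting the determinant to zero gives Eq.~(\ref{eq:shift}).

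\subsection*{C. Nested commutators at low excitation density}

The Hamiltonian is continuous in time and changes the photon number by at most two, with matrix elements that grow at most linearly. It therefore generates a unitary evolution. We follow the chosen orbit with the periodic unitary $V(t)$ that displaces the cavity by $\sqrt N\alpha$ and acts on qubit $i$ by
\[
\begin{pmatrix}\sqrt{1-|\beta_i|^2}&-\beta_i^*\\ \beta_i&\sqrt{1-|\beta_i|^2}\end{pmatrix}.
\]
In this frame, $\cN=a^\dagger a+\sum_in_i$, and the Hamiltonian is $H'=V^\dagger HV-iV^\dagger\dot V$. Let $P_l$ project onto $\cN\le l$.

For any weights $|\eta_i|\le1$, define $Q^\pm_\eta=\overline{\eta_i\sigma_i^\pm}$ and $Q^0_\eta=\overline{\eta_in_i}$. We assign degree one to $a/\sqrt N$, $a^\dagger/\sqrt N$ and $Q^\pm_\eta$, and degree two to $Q^0_\eta$. A \emph{word} $w$ is an ordered product of such factors, and its degree $d_w$ is the sum of their degrees. The nonzero commutators of the factors are
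\begin{equation}
N\Big[\frac a{\sqrt N},\frac{a^\dagger}{\sqrt N}\Big]=1,\qquad
N[Q^0_\eta,Q^\pm_{\eta'}]=\pm Q^\pm_{\eta\eta'},\qquad
N[Q^-_\eta,Q^+_{\eta'}]=\overline{\eta_i\eta_i'}-2Q^0_{\eta\eta'} . \label{eq:comm}
\end{equation}

The Cauchy--Schwarz inequality gives $\|Q^-_\eta P_l\|\le\sqrt{l/N}$. Taking adjoints gives $\|Q^+_\eta P_l\|\le\sqrt{(l+1)/N}$. The cavity factors obey the same bounds, and $\|Q^0_\eta P_l\|\le l/N$. Hence a word changes $\cN$ by a fixed integer of modulus at most $d_w$, and
\begin{equation}
\|wP_l\|\le[(l+d_w)/N]^{d_w/2}. \label{eq:word}
\end{equation}

After dropping a scalar, $H'=N\sum_wh_w(t)\,w$, where each word has at most two factors and $\sum_w|h_w|\le C$. The terms of degree one cancel by Eq.~(\ref{eq:mf}), so $2\le d_w\le4$.

Let $w'$ be one of these words, and let $w$ be any word. The Leibniz rule and Eq.~(\ref{eq:comm}) express $N[w',w]$ as a sum of words with degrees between $d_w$ and $d_w+4$. The absolute values of the coefficients sum to at most $6d_w$. Put $\Lambda=\max(1,6\sup_t\sum_w|h_w|)$. By induction on $j$,
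\begin{equation}
[H'(t_1),[H'(t_2),\dots,H'(t_j)]]=N\sum_wc_w\,w,\qquad 2\le d_w\le4j,\qquad \sum_w|c_w|\,d_w^{\,1-j}\le\Lambda^j . \label{eq:nested}
\end{equation}
We always use the expansion generated by this procedure. After integration over times, the sums over words become integrals.

Set $\rho=\sqrt{3M/N}=e^{-\ell}$. We may assume that $M$ and $\ell$ exceed constants depending on $L$ and $\delta$. For $\ell$ this is the hypothesis $M\le c_\delta N$. For smaller $M$, Eq.~(\ref{eq:main}) holds trivially with a large enough $C_\delta$.

For an expansion $O=N\sum_wc_ww$, define
\begin{equation}
\wt{O}=\sum_w|c_w|\,d_w\,\rho^{(d_w-2)/2}.
\end{equation}
Suppose that all degrees lie between $2$ and $M$. Equation~(\ref{eq:word}) gives $\|NwP_l\|\le(l+d_w)\rho^{d_w-2}$ for $l\le2M$. Decomposing a state into sectors of fixed $\cN$ and applying the Cauchy--Schwarz inequality, we find
\begin{equation}
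\|OP_{2M}\|\le3M\wt{O},\qquad |\langle Nw\rangle|\le2d_w\rho^{d_w-2}\langle\cN+1\rangle\quad\text{for states in the range of }P_M. \label{eq:form}
\end{equation}

Put $s=(d-2)\ell/2j$. Then $d=2+(2j/\ell)s\le(2+2j/\ell)e^{s}$, so that $d^j\rho^{(d-2)/2}\le(2+2j/\ell)^j$. Combining this with Eq.~(\ref{eq:nested}) gives
\begin{equation}
\wt{[H'(t_1),[H'(t_2),\dots,H'(t_j)]]}\le[\Lambda(2+2j/\ell)]^j . \label{eq:key}
\end{equation}
The usual growth $j^j$ of nested commutators is replaced here by $(j/\ell)^j$. This is the source of the logarithmic gain.

\subsection*{D. An almost conserved operator}

Define $K_j(t)$ by the formal power series identity
\[
U_\varepsilon(t)\equiv\mathcal T\exp\Big[-i\varepsilon\int_t^{t+T}H'\Big]=\exp\Big[-iT\sum_{j\ge1}\varepsilon^jK_j(t)\Big].
\]
No convergence is needed. Each $K_j$ is a Hermitian, $T$-periodic polynomial, defined on states with finitely many excitations. It is given by the Magnus formula~\cite{Mielnik,KMS}
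\begin{equation}
K_j=\frac{(-i)^{j-1}}{Tj^2}\sum_{\pi}\frac{(-1)^{n(\pi)}}{\binom{j-1}{n(\pi)}}\int_{t+T>t_1>\dots>t_j>t}[H'(t_{\pi_1}),[H'(t_{\pi_2}),\dots,H'(t_{\pi_j})]]\,dt_1\cdots dt_j . \label{eq:magnus}
\end{equation}
The sum is over permutations of $1,\dots,j$, and $n(\pi)$ is the number of descents of $\pi$. The total weight of the nested commutators is at most $T^{j-1}$.

Periodicity gives $\partial_tU_\varepsilon=-i\varepsilon[H'(t),U_\varepsilon]$, and the same equation holds for $\ln U_\varepsilon$. Comparing powers of $\varepsilon$ yields $\partial_tK_1=0$ and $\partial_tK_{j+1}=-i[H',K_j]$. The truncated sum therefore obeys the exact identity
\begin{equation}
K=\sum_{j=1}^kK_j,\qquad R\equiv\partial_tK+i[H',K]=i[H',K_k].
\end{equation}

We take $T\le1/(4e\Lambda)$ and choose
\begin{equation}
k+1=\Big\lfloor\min\Big\{\frac{\ell}{4e\Lambda T},\frac M8\Big\}\Big\rfloor . \label{eq:k}
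\end{equation}
All degrees in $K$ and $R$ are then at most $M/2$, and $T\Lambda(2+2j/\ell)\le1/e$ for $j\le k+1$. Equation~(\ref{eq:key}) gives $\wt{K_j}\le Cje^{-j}$ and $\wt R\le Ck^2e^{-k}$. Thus
\begin{equation}
\wt K\le C,\qquad \|RP_{2M}\|\le CMe^{-k/2}. \label{eq:KR}
\end{equation}

We next show that, with $\gamma=c\delta\le1$,
\begin{equation}
\gamma\cN-C/\gamma\le P_MKP_M\le C(\cN+1)\quad\text{on the range of }P_M. \label{eq:coercive}
\end{equation}
The upper bound follows from Eq.~(\ref{eq:form}). That equation also bounds the contribution of all words of degree at least three by $C\rho^{1/2}\langle\cN+1\rangle$. It remains to study the words of degree two.

Associate a classical quadratic form to these words by the substitutions
\[
a/\sqrt N\to\alpha',\qquad Q^-_\eta\to\overline{\eta_i\beta_i'},\qquad Q^0_\eta\to\overline{\eta_i|\beta_i'|^2},
\]
with $a^\dagger$ and $Q^+_\eta$ treated in the same way using $\alpha'^*$ and $\beta_i'^*$. For $H'$, this form generates the linearized motion in the moving frame. The coordinates $(\alpha',\beta_i')$ are related to the fluctuations of $z$ by a periodic symplectic map with uniformly bounded norm and inverse. The associated Floquet Hamiltonian $Z'(t)$ is therefore congruent to $Z(t)$, and $Z'\ge c\delta$.

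In a commutator, words of degree two arise only from pairs of words of degree two, with the term $-2Q^0$ in Eq.~(\ref{eq:comm}) omitted. These are exactly the rules for Poisson brackets of quadratic forms. The form associated with $K$ is thus the sum of the first $k$ terms of the convergent Magnus series for $Z'$. It differs from $Z'$ by $O(2^{-k})$. Since $k\ge\min(\ell,M/8)-2$ is large, the form is at least $4\gamma\|z'\|_2^2$.

Placing the degree-two words in normal order changes $K$ by an operator of norm at most $C$. The normal-ordered part is the compression, to states with no multiply occupied qubit mode, of the bosonic operator
\begin{equation}
\mathsf K=b^\dagger\mathsf h\,b+\tfrac12\sum_{m,n}(\mathsf k_{mn}b_m^\dagger b_n^\dagger+{\rm H.c.}),\qquad b=(a,b_1,\dots,b_N).
\end{equation}
Each pair-creation word contributes a rank-one matrix of norm at most $2|c_w|$ before symmetrization. Hence the Hilbert--Schmidt norm satisfies $\|\mathsf k\|_{\rm HS}\le C$.

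We now use a known lower bound for quadratic Hamiltonians~\cite{NNS}, and recall its proof. Put $\mathsf h'=\mathsf h-2\gamma$. Positivity of the classical form implies that $\mathsf h'\ge2\gamma$, and that the symmetric matrix $\mathsf h'^{-1/2}\mathsf k(\mathsf h'^{-1/2})^{\rm T}$ has norm at most one. Write its Takagi decomposition as $\sum_js_j\mathsf u_j\mathsf u_j^{\rm T}$, with orthonormal $\mathsf u_j$ and $0\le s_j\le1$. Set $B_j=\mathsf u_j^\dagger\mathsf h'^{1/2}b$. The inequality $(B_j+s_jB_j^\dagger)^\dagger(B_j+s_jB_j^\dagger)\ge0$ gives
\begin{equation}
\mathsf K-2\gamma\,b^\dagger b=\sum_j\Big[B_j^\dagger B_j+\frac{s_j}2(B_j^2+B_j^{\dagger2})\Big]\ge-\frac12\sum_js_j^2[B_j,B_j^\dagger]\ge-\frac{\|\mathsf k\|_{\rm HS}^2}{4\gamma}.
\end{equation}
Taking $C\rho^{1/2}\le\gamma$ proves Eq.~(\ref{eq:coercive}).

\subsection*{E. Confinement and proof of Result II}

Define
\begin{equation}
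\tilde K=P_MKP_M+M(1-P_M),\qquad \tilde R=\partial_t\tilde K+i[H',\tilde K],\qquad E=\gamma M/16 .
\end{equation}
The truncation applies only to the observable $K$. The state still evolves under the full Hamiltonian $H'$.

The operator $K$ changes $\cN$ by at most $4k$, and $H'$ changes it by at most $2$. Since $4k+2\le M/2$, we have $\tilde RP_{M/2}=RP_{M/2}$. Equations~(\ref{eq:form}) and (\ref{eq:KR}), together with $\partial_tK=R-i[H',K]$, also give $\|\tilde R\|\le CM^2$.

\emph{Localization.} Let $\Pi(t)$ project onto $\tilde K(t)\le E$. Its range lies in that of $P_M$, and we work in this finite-dimensional space. We use an exponential weight, following Combes and Thomas~\cite{Combes}:
\[
W=\exp[\kappa\max(\cN-M/4,0)],\qquad 0<\kappa\le1 .
\]
Conjugation by $W$ multiplies a word by a function of $\cN$ that differs from one by at most $\kappa d_we^{\kappa d_w}$. Because $e^\kappa\rho^{1/2}\le1$ and $\wt K\le C$, it follows that $\|W\tilde KW^{-1}-\tilde K\|\le C\kappa M$.

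Choose $\kappa=c\gamma$, and take $M\ge C/\gamma^2$. By Eq.~(\ref{eq:coercive}), the operator $\mathcal L=W\tilde KW^{-1}+4EP_{M/4}$ has Hermitian part at least
\[
\gamma M/4-C/\gamma-C\kappa M\ge2E .
\]
Moreover, $\mathcal L\,W\Pi-W\Pi\,\tilde K=4EP_{M/4}\Pi$. Solving this equation gives
\begin{equation}
W\Pi=4E\int_0^\infty e^{-s\mathcal L}P_{M/4}\Pi\,e^{s\tilde K}ds,\qquad \|W\Pi\|\le4E\int_0^\infty e^{-2Es}e^{Es}ds=4 .
\end{equation}
Hence $\|(1-P_{M/2})\Pi\|\le4e^{-\kappa M/4}$, and
\begin{equation}
\|\tilde R\,\Pi\|\le C\big(Me^{-k/2}+M^2e^{-\kappa M/4}\big). \label{eq:RPi}
\end{equation}

\emph{Drift.} Fix a smooth nonincreasing function $\Theta_0$ that equals one below $1/2$ and zero above $1$. Put $\Theta(\lambda)=\Theta_0(\lambda/E)$. The operator $\Theta(\tilde K)$ has finite rank and satisfies $0\le\Theta(\tilde K)\le P_M$. In an eigenbasis of $\tilde K$, with eigenvalues $\lambda_m$, the formula for the derivative of a matrix function~\cite{Bhatia} gives
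\begin{equation}
\big(\partial_t\Theta(\tilde K)+i[H',\Theta(\tilde K)]\big)_{mn}=\tilde R_{mn}\int_0^1\Theta'\big(s\lambda_m+(1-s)\lambda_n\big)\,ds .
\end{equation}

The integral vanishes when both eigenvalues exceed $E$. We may therefore replace $\tilde R$ by $\tilde R-(1-\Pi)\tilde R(1-\Pi)$, whose norm is at most $2\|\tilde R\Pi\|$. Writing $\Theta'$ as a Fourier integral turns the right side into an integral of this operator multiplied on both sides by unitaries. The total weight of that integral is at most $C/E$. Equation~(\ref{eq:RPi}) then gives, for every state,
\begin{equation}
\Big|\frac d{dt}\langle\Theta(\tilde K)\rangle\Big|\le\frac C\gamma\big(e^{-k/2}+Me^{-\kappa M/4}\big). \label{eq:drift}
\end{equation}

Equation~(\ref{eq:coercive}) and the definition of $\tilde K$ imply $-C/\gamma\le\tilde K\le C(\cN+1)$ on the whole Hilbert space. At $t=0$, Markov's inequality therefore gives
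\begin{equation}
1-\langle\Theta(\tilde K)\rangle\le\frac{2\langle\tilde K+C/\gamma\rangle}{E}\le C_\delta\,\frac{\bar n+1}M .
\end{equation}
At all times, $\cP\le1-\langle\Theta(\tilde K)\rangle$. Finally, Eq.~(\ref{eq:k}) and $\rho\le(M/N)^{1/4}$ give
\begin{equation}
e^{-k/2}\le C\big[\rho^{1/(8e\Lambda T)}+e^{-M/16}\big]\le C\big[(M/N)^{\nu/(64\pi e\Lambda)}+e^{-M/16}\big].
\end{equation}
The constant $\Lambda$ is bounded in terms of $L$ alone. Integrating Eq.~(\ref{eq:drift}) and restoring $g$ proves Eq.~(\ref{eq:main}).

\end{document}
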